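# The Gravitational Lenz Law in Semiclassical Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker and Raval showed that a certain choice of scalar field modes, for which no particles are created, is consistent with the Einstein equation for radiation at zero mass and for dust at large mass. They conjectured that backreaction makes these situations late-time attractors. We prove a sharp form of this conjecture for spatially flat Robertson-Walker universes that start at weak curvature. We use the full renormalized semiclassical Einstein equation, including its nonlocal and fourth-order terms, at any coupling $\xi\neq1/6$, and we assume no special form for the modes. In a one-parameter family of preparations of a given initial state, exactly one solution avoids running away to a fixed fraction of the Planck curvature. That solution exists for all time and its particle spectrum converges. It tends to the radiation-dominated universe if the field is massless. It tends to the matter-dominated universe if the mass is small compared with the Planck mass and large compared with the initial expansion rate.

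## 1. Introduction

An expanding universe generally creates particles [1]. Parker noticed two exceptions, and both are solutions of the Einstein equations. He was led to propose a gravitational Lenz law: the created particles react on the geometry so as to stop their own creation. Parker and Raval [2] extended the two exceptions to arbitrary curvature coupling and to conformally ultrastatic spacetimes. They conjectured that the coupled Einstein and quantum field equations evolve toward these configurations.

Several other works bear on the question.

- Hu and Parker [3] found, in an approximate treatment, that graviton creation drives the expansion toward $t^{1/2}$.
- For conformal coupling, Pinamonti and Siemssen [4] constructed maximal solutions of the semiclassical equation, which are either eternal or end in a singularity.
- For general coupling, Gottschalk and Siemssen obtained maximal solutions for vacuum-like states. A decoupled special case has been studied numerically [5].
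- Meda, Pinamonti and Siemssen [6] proved local existence and uniqueness for general coupling. This is the closest rigorous work, and Appendix A follows its method.
- The linearized equation has exponentially growing solutions [7]; see [8] for a recent rigorous analysis. The idea of discarding such solutions by a condition at late times goes back to Dirac [9].

To our knowledge, the late-time behavior conjectured in [2] has not been derived from the nonlinear equation.

It helps to recall how [1, 2] proceed. Take $\xi=0$ and $\omega_k=(k^2/a^2+m^2)^{1/2}$, and require $(a^3\omega_k)^{-1/2}\exp(-i\int\omega_k\,dt)$ to solve the field equation exactly. For $m=0$ this gives $\dot a^2+a\ddot a=0$, so that $a\propto t^{1/2}$. For $m\to\infty$ it gives $\dot a^2+2a\ddot a=0$, so that $a\propto t^{2/3}$. The form of the modes is an input, and the stress tensor of the field plays no role.

In this paper the stress tensor determines the geometry. The two expansion laws, and the late-time form of the modes, come out as consequences. The matter-dominated law holds at finite mass. We also find the exact qualification that the conjecture needs: one real parameter must be adjusted to remove a runaway.

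Section 2 sets up the equations and states the theorem. Section 3 treats the linear response of the vacuum. Sections 4 and 5 give estimates, uniform in time, for zero and large mass. Section 6 constructs the global solution and finds its asymptotics, and Section 7 shows that all other solutions run away. The appendices contain the local theory and a kernel estimate.

## 2. Spatially Flat RW with Backreaction

Let $ds^2=-dt^2+a^2d\mathbf x^2=a^2(-d\eta^2+d\mathbf x^2)$. Dots and primes denote $d/dt$ and $d/d\eta$. We write
$$H=\frac{\dot a}{a},\quad \mathcal H=\frac{a'}{a},\quad R=\frac{6a''}{a^3},\quad \zeta=\xi-\frac16\ne0,\quad \int_k=\frac1{2\pi^2}\int_0^\infty k^2dk .$$
The Fourier components of $a\phi$ satisfy
$$\chi''+(k^2+U)\chi=0,\qquad U=m^2a^2+V,\qquad V=\zeta a^2R. \tag{2.1}$$

Put $e_k=(2a\omega_k)^{-1/2}e^{-i\theta_k}$ with $\theta_k=\int_0^t\omega_k\,dt$. Define operators $c_{\mathbf k}(t)$ by
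$$\chi_{\mathbf k}=c_{\mathbf k}e_k+c^\dagger_{-\mathbf k}e_k^*,\qquad \chi'_{\mathbf k}=c_{\mathbf k}e_k'+c^\dagger_{-\mathbf k}e_k^{*\prime}.$$
This is only a change of variables. It gives $\dot c_{\mathbf k}=-i(\sigma/2\omega)(c_{\mathbf k}+e^{2i\theta}c^\dagger_{-\mathbf k})$, where
$$\sigma=\sum_{j=0}^2\frac{\sigma_j}{\omega^{2j}},\qquad \sigma_0=\zeta R,\quad \sigma_1=-m^2\Big(\frac R{12}+\frac{H^2}2\Big),\quad\sigma_2=\frac54m^4H^2. \tag{2.2}$$

For a homogeneous isotropic state let $n=\langle c_{\mathbf k}^\dagger c_{\mathbf k}\rangle$ and $z=e^{-2i\theta}\langle c_{\mathbf k}c_{-\mathbf k}\rangle$, with the volume factor removed. Then
$$\dot n=-\frac\sigma\omega\,{\rm Im}\,z,\qquad \dot z=-2i\omega z-\frac{i\sigma}\omega\Big(z+n+\frac12\Big). \tag{2.3}$$
The mean square amplitude $A=\langle|\chi_{\mathbf k}|^2\rangle$ obeys
$$A=\frac{n+\frac12+{\rm Re}\,z}{a\omega},\qquad A'=2\,{\rm Im}\,z-\frac{(a\omega)'}{a\omega}A. \tag{2.4}$$
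States may be pure or mixed. We take them to be of infinite adiabatic order, which is the Hadamard condition in this setting [10].

Define $\Phi=Q/a^2$ by
$$Q=\int_k\Big[A-\frac1{2a\omega}+\frac{V}{4k^3}\,1_{k>a\mu/2}\Big]. \tag{2.5}$$
This differs from the point-split $\langle\phi^2\rangle$ by constant multiples of $R$ and $m^2$ [11]. The conserved renormalized stress tensor has trace (see [6])
$$\langle T\rangle=(3\zeta\Box-m^2)\Phi-q+c_1m^4+c_2m^2R+c_3\Box R .$$
Here $q$, which comes from the anomaly, is a fixed quadratic form in $R$ and $H^2$.

Since $\zeta\neq0$, we can absorb $c_3$ into $\mu>0$. We absorb $c_2$ into the gravitational coupling, which we assume positive and set equal to one. We take the cosmological constant to vanish, which removes $c_1$.

To prepare the system, let $a=1+h\eta$ for $-1\le\eta\le0$, with $h>0$ and $t(0)=0$, and choose a state there. An external classical stress acts until $\eta=1$. The trace of the Einstein equation is then
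$$R=m^2\Phi+3\zeta(\ddot\Phi+3H\dot\Phi)+q+a^{-3}\,[f(\eta)+\lambda b(\eta)]. \tag{2.6}$$
The smooth function $f$ vanishes for $\eta\ge1$ and is such that (2.6) holds for $\eta\le0$. The function $b\geq0$ is a fixed nonzero smooth bump supported in $(0,1)$, and $\lambda$ is a real parameter. An equivalent form of (2.6) is
$$a^2V=\zeta m^2a^2Q+3\zeta^2[Q''-2(\mathcal HQ)']+\zeta a^4q+\zeta a(f+\lambda b). \tag{2.7}$$

For $\eta\ge1$ the external stress is conserved and traceless, so it is classical radiation with density $\mathcal C/a^4$. Section 6 shows how to arrange $\mathcal C=0$. By Appendix A, each $\lambda$ determines a unique maximal smooth solution.

Let $\nu_k=n_k(0)+|z_k(0)|$. We consider two classes of data.

**(I) Zero mass.** Here $m=0$ and
$$\|k(k+h)^2\nu\|_{L^2(dk)}+\sup_{[0,1]}|f|\le\delta h^{3/2}.$$

**(II) Large mass.** Here $0<m\le m_0$ and, for an arbitrary constant $K_0$,
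$$\int_k\nu\le K_0h^2,\qquad \int_k\frac{n_k(0)}{\omega_k(0)}\ge\frac{h^2}{K_0},\qquad \sup_{[0,1]}|f|\le K_0h^2 .$$

Neither class requires small occupation numbers. In both, the quantum field may supply all of the energy density $3h^2$.

**Theorem.** *Fix $\xi\ne1/6$, $\mu$ and $b$. There are positive constants $\delta,m_0,R_0$ with the following property. Take data of class (I) or (II) with $h$ sufficiently small, where in class (II) the bound on $h$ depends on $m$ and $K_0$. Then there is a number $\lambda_*$ such that:*

*(a) For every real $\lambda\ne\lambda_*$, the curvature $|R|$ reaches $R_0$.*

*(b) For $\lambda=\lambda_*$, the solution exists and expands for all $t\geq0$, with $|R|<R_0/2$.*

*(c) In this solution particle creation ceases. The Bogoliubov coefficients of every mode converge, and*
$$\int_k\min(1,\omega_k(0))\,|n_k(t)-n_k(\infty)|\longrightarrow0 .$$

*(d) In class (I), for some $h_\infty>0$,*
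$$a\sim(2h_\infty t)^{1/2},\qquad tH\to\tfrac12,\qquad \int_0^\infty(R/H^2)^2\,d\eta<\infty .$$
*In class (II), $N=\int_kn_k(\infty)$ is finite and positive, and*
$$a^3\sim6\pi G\,mN\,t^2,\qquad tH\to\tfrac23,$$
*where $G$ is the low-energy Newton constant defined below (3.4).*

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of $h$ and of time, and $X\asymp Y$ means that both $X\lesssim Y$ and $Y\lesssim X$.

## 3. Linear Response and the Runaway Mode

Equation (2.1) implies $A'''+4(k^2+U)A'+2U'A=0$. Hence $A+\mathcal K_UA$ is a combination of $1$ and $e^{\pm2ik\eta}$ fixed by the initial data, where
$$\mathcal K_UX(\eta)=\int_0^\eta U(\bar\eta)\Big[\frac{\sin2ku}{k}X(\bar\eta)+\frac{\sin^2ku}{k^2}X'(\bar\eta)\Big]d\bar\eta,\qquad u=\eta-\bar\eta. \tag{3.1}$$

For any time variable $x$, let $L_x$ be the retarded operator with Laplace symbol $\log s$. On functions vanishing for $x\le0$,
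$$L_xv=-\int_0^x\frac{dv}{d\bar x}\,[\log(x-\bar x)+\gamma_E]\,d\bar x=-\lim_{\epsilon\to0}\Big[\int_0^{x-\epsilon}\frac{v\,d\bar x}{x-\bar x}+(\log\epsilon+\gamma_E)v(x)\Big]. \tag{3.2}$$
The map $V\mapsto\mathcal K_V(1/2k)$ has symbol $1/[k(s^2+4k^2)]$. Integrating over $k$ gives
$$\int_k\Big[-\mathcal K_V\frac1{2k}+\frac V{4k^3}1_{k>a\mu/2}\Big]=\frac1{8\pi^2}(L_\eta-\log\mu a)V. \tag{3.3}$$

Linearizing (2.3) and (2.5) about the Minkowski vacuum gives $\Phi=\Pi(\partial_t)R$. With $\omega^2=p^2+m^2$, we have
$$\Pi(s)=\int_p\Big[\frac{\zeta\,1_{p>\mu/2}}{4p^3}-\frac{\zeta-m^2/12\omega^2}{\omega(s^2+4\omega^2)}\Big],\qquad D(s)\equiv1-(m^2+3\zeta s^2)\Pi(s). \tag{3.4}$$
Thus $D$ is the symbol of the linearized equation (2.6), and $8\pi G=1/D(0)$. For $m=0$ we have $\Pi=(\zeta/8\pi^2)\log(s/\mu)$.

**Zeros of $D$.** For imaginary $s$ with $|s|\le2m$, scaling gives $\Pi=O(1+|\log m|)$. So $D$ is close to $1$ there if $m_0$ is small. Partial fractions give
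$$\frac{D(s)}{s^2}=\frac{D(0)}{s^2}+\int_p\Big[\frac{(m^2-12\zeta\omega^2)^2}{48\,\omega^5(s^2+4\omega^2)}-\frac{3\zeta^2\,1_{p>\mu/2}}{4p^3}\Big].$$

If $s^2$ is not real, the right side has nonzero imaginary part. Its boundary values for $s^2<-4m^2$ also have nonzero imaginary part, except where $m^2+3\zeta s^2=0$, and there $D=1$. Physically this is the damping of curvature oscillations by particle creation [12].

For $s^2>0$ the right side has negative derivative and runs from $+\infty$ to $-\infty$. Therefore *$D$ has exactly one zero $s_*$ in ${\rm Re}\,s\ge0$, and it is real, positive and simple.*

**The inverse of $D$.** Let $\mathcal W$ be the algebra of constants plus Laplace transforms of functions in $L^1(0,\infty)$. We use two standard facts [14].

- An element of $\mathcal W$ with no zero in ${\rm Re}\,s\ge0$, including at infinity, is invertible.
- An element vanishing at $s_*$ can be divided by $s-s_*$ within $\mathcal W$.

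The function $1/\log(s+2)=\int_0^\infty(s+2)^{-x}dx$ belongs to $\mathcal W$. For $m>0$, the kernel of $\Pi-(\zeta/8\pi^2)\log(s+2)$ is integrable by (B.2), apart from a delta function. For $m=0$, the function $\log(s+2)-\log s$ has kernel $(1-e^{-2t})/t$, whose derivative is integrable.

In both cases $D/[(s+2)^2\log(s+2)]$ lies in $\mathcal W$ and is nonzero at infinity. Multiply it by $(s+2)/(s-s_*)$ and invert. This yields
$$\frac{S(s)}{D(s)}-\frac{S(s_*)}{D'(s_*)(s-s_*)}\in\mathcal W \tag{3.5}$$
for $S=1,s,s^2$, and when $m>0$ also for $S=\Pi,s\Pi,s^2\Pi$.

Now suppose that $D(\partial_t)v=\sum_{j=0}^2\partial_t^jF_j$ for $t<T$, with all functions vanishing for $t<0$. Define the runaway amplitude
$$y(t)=\int_0^te^{s_*(t-\bar t)}\sum_js_*^jF_j\,d\bar t=e^{-s_*(T-t)}y(T)-\int_t^Te^{-s_*(\bar t-t)}\sum_js_*^jF_j\,d\bar t. \tag{3.6}$$
Extend the $F_j$ by zero beyond $T$. Then (3.5) gives, on $[0,T]$,
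$$v=\frac{y}{D'(s_*)}+\sum_jG_j*F_j=\frac{e^{-s_*(T-t)}y(T)}{D'(s_*)}+\sum_j\Gamma_j*F_j. \tag{3.7}$$
The $G_j$ are finite retarded measures. The $\Gamma_j$ are finite measures with symbols $s^j/D$ on the imaginary axis, so their total masses are $1/D(0),0,0$.

For $m>0$ it follows that
$$\sup_{[0,T]}(|v|+|\Pi v|)\lesssim|y(T)|+\sum_j\sup|F_j| . \tag{3.8}$$
For $m=0$ and $F_1=F_2=0$, put $w=(1+2ht)^{3/4}$. With norms in $L^2(0,T)$, we have
$$\sum_{j\le2}\|w\,\partial_t^jv\|+\|\partial_t(L_t-\log\mu)v\|\lesssim w(T)|y(T)|+\|wF_0\|. \tag{3.9}$$

To see (3.9), note that for $S=s^j$ the multipliers (3.5) and their first derivatives are bounded. They therefore act boundedly on $L^2$ with weight $1$ or $1+2ht$, and with weight $w$ by interpolation [15]. For $S=s\log(s/\mu)$ the multiplier is bounded, which suffices for the unweighted term. Finally, $\|wy\|$ is controlled by the second form of (3.6), since $w$ increases.

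## 4. Zero Mass Case

Put
$$\varrho=\delta h^{3/2},\qquad a_0=1+h\eta,\qquad \tau=\eta+\tfrac12h\eta^2,\qquad w=a_0^{3/2}=(1+2h\tau)^{3/4}.$$
We apply Section 3 to $v=V$, with $\tau$ as the time. In this section $\|\cdot\|$ is the norm of $L^2(d\eta)$, so $\|a_0^2F\|=\|wF\|_{L^2(d\tau)}$.

Suppose that on some interval $[0,T]$ the left side of (3.9) and $|\lambda|$ are at most $K\varrho$, with $K\ge1$. Take $\delta$ so small that $K^2\delta\ll1$, and take $h\le\delta^2$. The implied constants below do not depend on $K$ or $\delta$.

The assumption and the Cauchy-Schwarz inequality give
$$\|a_0^2V\|+\|a_0V'\|+\|V''\|+\sup|V|\lesssim K\varrho,\qquad \int(a_0|V|+|V'|)\,d\eta\lesssim K\delta h. \tag{4.1}$$
Since $a''=Va/6\zeta$, it follows that
$$a'=h(1+O(K\delta)),\qquad a=a_0(1+O(K\delta)). \tag{4.2}$$

We have $\mathcal H\lesssim h/a_0\le1/\eta$ and $\mathcal H'=V/6\zeta-\mathcal H^2$. If $X(0)=X'(0)=0$, Hardy's inequality and the bound $|X|\le\eta^{3/2}\|X''\|$ therefore give
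$$\|(\mathcal HX)'\|\lesssim\|X''\| . \tag{4.3}$$

By (3.1) and (3.3), $Q=Q_0+Q_1+Q_2$, where
$$Q_0=\int_k\frac{n(0)+{\rm Re}\,(z(0)e^{-2ik\eta})}{k},\qquad Q_1=\frac{(L_\eta-\log\mu a)V}{8\pi^2},\qquad Q_2=-\int_k\mathcal K_V\Big(A-\frac1{2k}\Big).$$
We estimate the contribution of each part to (2.7).

**The free part.** Hypothesis (I) and Cauchy-Schwarz give $|Q_0|\lesssim\delta$ and $|Q_0'|\lesssim\delta h$. Plancherel's theorem gives $\|Q_0''\|\lesssim\varrho$. Hence $\|Q_0''-2(\mathcal HQ_0)'\|\lesssim\varrho$.

**The remainder.** Let $\chi$ now denote the solution of (2.1) that equals $e^{-ik\eta}$ for $\eta\le0$. Its integral equation and (4.1) give $|\chi|\le2a_0$, and then
$$|\chi-e^{-ik\eta}|\lesssim h\min(\eta,1/k),\qquad|\chi'+ik\chi|\lesssim h .$$
Write $A-1/2k=A_s+A_v$, with
$$A_s=\frac{n(0)|\chi|^2+{\rm Re}\,(z(0)\chi^2)}{k},\qquad A_v=\frac{|\chi|^2-1}{2k}.$$
These satisfy
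$$|A_s|\lesssim\frac{\nu a_0^2}k,\qquad k|A_s|+|A_s'|\lesssim\frac{\nu a_0(k+h)}k,\qquad k|A_v|+|A_v'|\lesssim\frac{ha_0}k . \tag{4.4}$$

Differentiating (3.1) twice, and then integrating by parts, gives two expressions:
$$(\mathcal K_VX)''=2VX+\int_0^\eta V[2X'\cos2ku-4kX\sin2ku]\,d\bar\eta=\int_0^\eta(4VX'+2V'X)\cos2ku\,d\bar\eta. \tag{4.5}$$
Apply Plancherel's theorem to the first expression at fixed $\bar\eta$. This yields
$$\Big\|\int_k(\mathcal K_VX)''\Big\|\lesssim\Big\|V\int_k|X|\Big\|+\int|V|\,\big\|k^2(k|X|+|X'|)\big\|_{L^2(dk)}\,d\bar\eta .$$
By (4.1) and (4.4), the right side is $O(K\delta\varrho)$ for $X=A_s$. It is $O(hK\varrho+h^2)$ for $X=A_v1_{k\le1}$.

For $k>1$, let $\Sigma(\eta)=\|k^2(|A_v|+|A_v'|)\|_{L^2(k>1)}$. We have $A_v=-\mathcal K_V(1/2k)-\mathcal K_VA_v$. Use Plancherel's theorem for the first term. For the second term use (3.1) and the time integral of the last expression in (4.5). The result is
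$$\Sigma(\eta)\lesssim\|V\|+\|V'\|+\int_0^\eta(|V|+|V'|)\,\Sigma\,d\bar\eta .$$
Gronwall's inequality, applied first with an upper cutoff on $k$, gives $\Sigma\lesssim K\varrho$. By the last expression in (4.5), these modes contribute at most $C\int(|V|+|V'|)\Sigma\lesssim hK\varrho$ to $\|Q_2''\|$.

Altogether $\|Q_2''\|\lesssim\varrho$, and (4.3) applies to $Q_2$.

**The linear part.** Since $\tau(\eta)-\tau(\bar\eta)=\frac12u\,[a_0(\eta)+a_0(\bar\eta)]$, formula (3.2) gives
$$8\pi^2Q_1=Z-V\log\frac a{a_0}-h\int_0^\eta\frac{V(\bar\eta)\,d\bar\eta}{a_0(\eta)+a_0(\bar\eta)},\qquad Z=(L_\tau-\log\mu)V .$$
By (4.1) and (4.2), the second derivatives of the last two terms have norm $O((K\delta+h)K\varrho)=O(\varrho)$. Inequality (4.3) applies to both.

For the main term, $Z''=a_0^2\partial_\tau^2Z+h\,\partial_\tau Z$. Our assumption gives $\|\partial_\tau Z\|\le K\varrho$ and $|Z|\lesssim a_0h^{-1/2}K\varrho$. Also $\|a_0\mathcal H'\|\lesssim h^{3/2}$. Therefore
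$$\|Z''-2(\mathcal HZ)'-a_0^2\,\partial_\tau^2Z\|\lesssim hK\varrho .$$

**The remaining terms.** We have $a^4q=O(V^2+\mathcal H^4)$, so $\|a^4q\|\lesssim\varrho$. Also $\|(a^2-a_0^2)V\|\lesssim K^2\delta\varrho$, and $b(\eta)=b(\tau)+O(h)$.

Dividing (2.7) by $a_0^2$, we conclude that
$$D(\partial_\tau)V=\zeta\lambda\,b(\tau)+F_0,\qquad\|wF_0\|_{L^2(d\tau)}\le C\varrho, \tag{4.6}$$
*where $C$ is independent of $K$ and $T$.*

## 5. Large Mass Case

Put $\varrho=h^2$, $w=1$, $r=a^3R$ and $\Psi=a^3\Phi$. The time is now $t$, and constants may depend on $m$ and $K_0$. Equation (2.6) reads
$$r=m^2\Psi+3\zeta\ddot\Psi-9\zeta(H\Psi)^{\displaystyle\cdot}+a^3q+f+\lambda b. \tag{5.1}$$
Suppose that on $[0,T]$
$$|r|+|\Pi r|\le Kh^2,\qquad|\lambda|\le Kh^2,\qquad C_1^{-1}\le\frac{a'}{h(1+h\eta)}\le C_1. \tag{5.2}$$
Then $a\asymp(1+h\eta)^2\asymp(1+ht)^{2/3}$, $H\asymp(t+1/h)^{-1}$ and $|\sigma_j|\lesssim h^2/a^3\asymp H^2$. In particular $\int|\sigma|\,dt/\omega\lesssim h$ for every $k$.

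Implied constants in this section may depend on $K$ and $C_1$, unless we say otherwise. We choose $h$ last.

Split the solution of (2.3) into two parts. The part $(n_s,z_s)$ has the given initial data and solves (2.3) without the term $\frac12$. The part $(n_v,z_v)$ has zero initial data.

**The particles initially present.** Gronwall's inequality gives $n_s=n(0)+O(h\nu)$ and $z_s=z(0)e^{-2i\theta}+O(h\nu)$. Their contribution to $\Psi$ is $\Psi_{\rm kin}+\Psi_{\rm osc}+O(h^3)$, where
$$\Psi_{\rm kin}=\int_k\frac{n(0)}{\omega(t)},\qquad\Psi_{\rm osc}={\rm Re}\int_k\frac{z(0)e^{-2i\theta}}{\omega(t)} .$$
From (II), the bound $|\dot\omega|\le H\omega$, and one integration by parts in time, we get
$$\frac{h^2}{K_0}\le\Psi_{\rm kin}\le\frac{K_0h^2}m,\qquad|\dot\Psi_{\rm kin}|\lesssim h^3,\qquad\Psi_{\rm osc}=\partial_t\,O(h^2)+O(h^3). \tag{5.3}$$

**The created particles.** Let $\Theta(t,\bar t)=\int_{\bar t}^t(2\omega+\sigma/\omega)$. Then $z_v=z_1+z_2$, with
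$$z_1=-i\int_0^t\frac\sigma{2\omega}\,e^{-i\Theta}d\bar t,\qquad z_2=-i\int_0^t\frac\sigma\omega\,n_v\,e^{-i\Theta}d\bar t .$$
Use the kernels $I_{ij}$ of Appendix B, and remove their regulator by monotone convergence. By (B.4),
$$\int_k|z_1|^2=\frac1{4\pi^2}\sum_{i,j}\iint_{0<t_1<t_2<t}\sigma_i(t_2)\,(a^3\sigma_j)(t_1)\,{\rm Re}\,I_{ij}(t_2,t_1)\,dt_1dt_2\lesssim h^2\!\int H^2dt\lesssim h^3. \tag{5.4}$$
This bound is a counterpart of the perturbative creation rate of [13], which is also quadratic in the curvature.

Equation (2.3) conserves $n(n+1)-|z|^2$. Hence $0\le n_v\le2|z_1|^2+2|z_2|^2$. Since $|z_2|\le1$ for small $h$, Gronwall's inequality gives
$$\int_kn_v\lesssim h^3,\qquad\int_k\sup_t|z_2|\lesssim h^4 . \tag{5.5}$$

The contribution of $z_1$ to $\Psi$ is
$$-\frac1{4\pi^2}\sum_j\int_0^t(a^3\sigma_j)(\bar t)\,{\rm Im}\,I_{0j}(t,\bar t)\,d\bar t .$$
Replace $I_{0j}$ by the flat kernel $I^0_{0j}$, and call the error $E$. By (B.3), $E=O(h^{5/2})$.

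The terms proportional to $R$, together with the subtraction in (2.5), now give exactly $\Pi r$. The terms proportional to $H^2$ give a retarded convolution $g*(a^3H^2)$, with $|g(t)|\lesssim(1+t)^{-3/2}$ by (B.2). Moreover,
$$\int_0^\infty g\,dt=-\frac1{8\pi^2}\int_0^\infty p^2\Big(\frac{5m^4}{4\omega^7}-\frac{m^2}{2\omega^5}\Big)dp=-\frac1{8\pi^2}\Big(\frac16-\frac16\Big)=0 .$$
The function $a^3H^2$ starts at $h^2$ and has derivative $O(h^2H)$. So
$$|g*(a^3H^2)|\le Ch^2(1+t)^{-1/2}+O(h^{5/2}),$$
with $C$ independent of $K$.

Collecting terms, we have $\Psi=\Pi r+\Psi_*$, where
$$\begin{aligned}\Psi_*&=\int_k\frac{n+{\rm Re}(z_s+z_2)}\omega+g*(a^3H^2)+E\\&=\Psi_{\rm kin}+\Psi_{\rm osc}+O\big(h^2(1+t)^{-1/2}\big)+O(h^{5/2}).\end{aligned} \tag{5.6}$$

**The equation for the curvature.** Restricting (5.1) to $t>0$ produces a delta function and its derivative at $t=0$. Their coefficients are $O(h^2)$, because $\Psi(0)$ and $\dot\Psi(0)$ are $O(h^2)$ by (II) and (2.3). Write the delta function as $(\partial_t+1)(e^{-t}1_{t>0})$. We obtain
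$$D(\partial_t)r=\lambda b(t)+\sum_j\partial_t^jF_j, \tag{5.7}$$
where, up to terms $O(h^2e^{-t})$,
$$F_0=m^2\Psi_*+a^3q,\qquad F_1=-9\zeta H\Psi,\qquad F_2=3\zeta\Psi_* .$$
Every error that depends on $K$ carries an extra positive power of $h$. Thus *for small $h$ we have $|F_j|\le Ch^2$, with $C$ independent of $K$ and $T$.*

**The expansion rate.** We next improve the last bound in (5.2), assuming $|y(T)|\le Kh^2$. We claim that, uniformly for $t\le T$ as $h\to0$,
$$\int_0^t\Big(r-\frac{m^2\Psi_{\rm kin}}{D(0)}\Big)d\bar t=o(h^2)\,(t+1/h). \tag{5.8}$$
To prove it, insert (5.6) into the second form of (3.7), and treat the terms in turn.

- The endpoint term and the total derivative in $\Psi_{\rm osc}$ have primitives of size $O(h^2)$. Convolution with a finite measure preserves this property.
- The error terms contribute $O(h^2t^{1/2}+h^{5/2}t)$.
- By (5.3), $\Gamma_j*\Psi_{\rm kin}$ differs from $\Psi_{\rm kin}\int d\Gamma_j$ by at most
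$$Ch^2\int\min(1,h|u|)\,d|\Gamma_j|(u)+Ch^2\,|\Gamma_j|\{|u|>\min(t,T-t)\}.$$

Each of these contributions is of the size claimed in (5.8).

Now $a'=h+\frac16\int r\,dt/a$. Integrating by parts with (5.8) gives
$$a'=h+\frac{m^2}{6D(0)}\int_0^\eta\Psi_{\rm kin}\,d\bar\eta+o(h)(1+h\eta).$$
Choose $C_1$ large, depending only on $m$ and $K_0$. By (5.3), *the bounds on $a'$ in (5.2) then hold with strict inequality.*

## 6. The Global Solution and Its Late-Time Behavior

The two cases can now be treated together. In the next two steps, $t$ stands for $\tau$ in class (I). Both (4.6) and (5.7) have the form
$$D(\partial_t)v=c\lambda b+\sum_j\partial_t^jF_j,\qquad c\ne0 .$$
Let $y$ be the amplitude (3.6), with $c\lambda b$ included in the source.

**Closing the estimates.** Given a constant $Y$, suppose that $|\lambda|\le Y\varrho$ and that $w|y|\le Y\varrho$ on $[0,T]$. By (3.8) or (3.9), the norm of $v$ that we assumed to be at most $K\varrho$ is in fact at most $C(1+Y)\varrho$. Here $C$ does not depend on $K$.

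Choose $K>Y+2C(1+Y)$, then $\delta$, then $h$. By continuity in $T$, all estimates of Section 4 or 5 hold on $[0,T]$. In particular,
$$w(t)\int_t^Te^{-s_*(\bar t-t)}\sum_js_*^j|F_j|\,d\bar t\le C_0\varrho, \tag{6.1}$$
with $C_0$ independent of $Y$. As long as these bounds hold, $V$ is locally bounded and $a\ge1$, so the solution continues.

**Choice of $\lambda$.** We use a shooting argument in the manner of Ważewski [16]. Let $\hat b=\int e^{-s_*t}b\,dt>0$, and define $\lambda_0$ by $|c|\hat b\lambda_0=2C_0\varrho$. Set
$$Y_1=7C_0e^{2s_*},\qquad Y=\max(2Y_1,\lambda_0/\varrho).$$
For $|\lambda|\le\lambda_0$, (6.1) gives $w|y|<Y_1\varrho$ on $[0,2]$.

Let $\Lambda_\pm$ be the set of $\lambda\in[-\lambda_0,\lambda_0]$ for which $\pm wy$ exceeds $Y_1\varrho$ before $w|y|$ reaches $2Y_1\varrho$. These sets have three properties.

- They are open, by continuous dependence on $\lambda$.
- They are disjoint. Indeed, (6.1) shows that $y$ cannot change sign after $w|y|$ has exceeded $Y_1\varrho$.
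- Each contains an endpoint, because $|e^{-s_*t}y-c\lambda\hat b|\le C_0\varrho$ for $t\ge2$.

Since an interval is connected, some $\lambda_*$ lies in neither set. Its solution has $w|y|\le Y_1\varrho$ throughout. It is therefore global and obeys all our estimates. In particular it expands, and $\sup|R|\to0$ as $h\to0$. This proves (b).

In both classes $\int_0^\infty|\sigma|\,dt/\omega$ is finite for each $k>0$, so the Bogoliubov coefficients converge. Each mode thus tends to a fixed combination of $e_k$ and $e_k^*$. These are the modes of [2] for $\xi=0$. For other $\xi$, the additional term $\xi R$ used in [2] changes their late-time form only by a constant phase.

**Late times, zero mass.** By (4.1), $a''$ is integrable in $\eta$. By (4.2), $a'$ then tends to a limit $h_\infty>0$. This gives $a\sim(2h_\infty t)^{1/2}$ and $tH\to1/2$. Also $R/H^2=V/\zeta\mathcal H^2$ is square integrable, by (4.1).

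Equations (2.3) and (2.4) give $n'=-VA'/2k$. From (4.4) and the bound on $\Sigma$,
$$\int_k\min(1,k)\,|n'|\lesssim a_0|V| .$$
The right side is integrable in $\eta$, which proves (c).

**Late times, large mass.** Apply (5.4) to intervals $[t_1,t_2]$ with $t_1\to\infty$. It shows that $z_1e^{i\Theta(t,0)}$ converges in $L^2(d^3k)$. Now $n$ converges for each $k$, and
$$n\lesssim\nu+|z_1|^2+\sup_t|z_2| .$$
The majorant converges in $L^1(d^3k)$, so $n$ does too. This proves (c). The limit $N$ is positive by (II) and the estimate for $n_s$.

We now compute the mean value $\lim t^{-1}\int_0^t$ of each term in the first line of (5.6).

- The term $\int_kn/\omega$ tends to $N/m$.
- For each $k$, the functions $z_s$ and $z_2$ equal $e^{-2i\theta}$ times convergent functions, and $\dot\theta\to m$. They have integrable majorants, so they contribute mean zero.
- The term $g*(a^3H^2)$ tends to zero.
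- The part of $E$ coming from $\bar t\ge t_1$ is $O(t_1^{-1/2})$, by (B.3). In the remaining part, $I^0$ tends to zero, while $I$ has mean zero because $\partial_t\Theta\to2m$ at each point of the rotated contour of Appendix B. So $E$ has mean zero.

Hence $\Psi_*$ has mean $N/m$. Letting $T\to\infty$ in (3.7), we find that $r$ has mean
$$\bar r=mN/D(0)=8\pi GmN .$$
Integration by parts in $a'=h+\frac16\int r\,dt/a$ gives $a'\sim\bar r\eta/6$. Then $a\sim\bar r\eta^2/12$ and $t\sim\bar r\eta^3/36$. It follows that $a^3\sim\frac34\bar r\,t^2$ and $tH\to2/3$, which completes (d).

**Solutions with no classical matter.** Conservation of the external stress gives $(a^4\rho_{\rm ext})'=a'(f+\lambda b)$. So for the global solution,
$$\mathcal C=3h^2-\langle\rho\rangle(0)+O(h\varrho).$$

Start from a reference vacuum. For $m=0$ take $n=z=0$. For $m>0$ take the in-vacuum of a fixed smooth positive function of $h\eta$ that is constant for $h\eta\le-1$ and equals $1+h\eta$ for $h\eta\ge-\frac12$. The standard adiabatic expansion gives $\nu=O(h^2/\omega^4)$ for this state. Its stress tensor is $O(h^4)$ plus an $O(m^2(1+|\log m|))$ multiple of the Einstein tensor.

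For $k\le p_0$, replace $(n,z)$ by a fixed nonzero continuous profile of $k/p_0$, with $|z|^2\le n(n+1)$. Equality gives a pure state. Take $p_0=xh^{1/2}$ if $m=0$, and $p_0=xh^{2/3}$ if $m>0$. Let $f$ be a smooth cutoff of the source needed to maintain $a=1+h\eta$; it is $O(h^2)$.

For $x$ in any compact subinterval of $(0,\infty)$ and small $h$, these data satisfy (I) or (II). The added energy density is $({\rm const}\cdot x^4+o(1))h^2$ or $({\rm const}\cdot x^3+o(1))h^2$, respectively. So $\mathcal C$ changes sign as $x$ varies.

The number $\lambda_*$ is continuous in $x$. Indeed, any limit of such values gives a solution with $|R|\le R_0/2$, and part (a), proved in the next section, identifies that limit. Hence $\mathcal C=0$ for some $x$. *The theorem therefore includes pure and mixed states for which the quantum field is the only source of the full Einstein equation after the preparation.*

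## 7. Runaway of All Other Solutions

Let $a_1$ be the solution just constructed, and let $t$ be its cosmic time. Let $a_2$ be the solution for another parameter $\lambda$, and suppose that $|R_2|<R_0$ throughout its life. We show that $\lambda=\lambda_*$.

We compare the two solutions at equal $\eta$, and write $\Delta$ for differences. The symbol $\varepsilon$ denotes quantities that can be made as small as we wish by decreasing $\delta,m_0,R_0$ and then $h$. Other constants depend only on $\xi,\mu,b$.

Let $M$ be the norm (A.1), with $\alpha=a_1$. The first solution satisfies
$$M[A_1-1/2k]+|\Phi_1|+|\dot\Phi_1|+H_1+|R_1|\le\varepsilon . \tag{7.1}$$
In class (I), the bound on $M$ follows from (4.4) and the bound on $\Sigma$. In class (II), equations (2.4), (5.4) and (5.5) bound it by $Cm^2(1+|\log m|)+o(1)$. The bounds on $\Phi_1$ are contained in Sections 4 and 5. The bound on $\dot\Phi_1$ follows from (2.6) by interpolation on unit intervals.

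Let $D_0$ be the massless symbol, with zero $s_0$, and put $\beta=s_0/2$. Define
$$v=\frac{\Delta V}{a_1^2},\quad X=\frac{\Delta Q}{a_1^2},\quad\psi=\frac{a_2}{a_1},\quad\|v\|=\sup_{[0,T]}e^{-\beta t}|v|,\quad\mathcal N=\|v\|+|\Delta\lambda| .$$
We work on an interval where $|\psi-1|+|\dot\psi|\le R_0^{1/2}$. On it, $|v|\lesssim R_0$.

The identity $\ddot\psi+3H_1\dot\psi=\psi v/6\zeta$ gives
$$\|\psi-1\|+\|\dot\psi\|+\|\ddot\psi\|\lesssim\|v\|. \tag{7.2}$$
Subtract the two equations (2.7) and divide by $a_1^4$. Using (7.1) and (7.2), we get
$$v=3\zeta^2\ddot X+\zeta\,\Delta\lambda\,b(t)+F_0,\qquad\|F_0\|\le\varepsilon(\mathcal N+\|X\|+\|\dot X\|).$$
Since $\|X\|+\|\dot X\|\lesssim\|\ddot X\|$, this implies $\|F_0\|\le\varepsilon\mathcal N$.

Next we evaluate $X$ by (A.2). From (A.3) and (7.1), $\|J/a_1^2\|\le\varepsilon\|v\|$. The terms containing $m^2$ or $\log\psi$ obey the same bound, by (3.2) and (7.2). For the leading term, (3.2) gives
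$$a_1^{-2}(L_\eta-\log a_1)(a_1^2v)-L_tv=-\int_0^tv(\bar t)\Big[\frac{a_1(\bar t)}{a_1(t)^2(\eta-\bar\eta)}-\frac1{t-\bar t}\Big]d\bar t .$$
The bracket is at most $2\sup H_1$ in absolute value, because $a_1(\bar t)\le(t-\bar t)/(\eta-\bar\eta)\le a_1(t)$. Therefore
$$D_0(\partial_t)v=\zeta\,\Delta\lambda\,b+F_0+\partial_t^2F_2,\qquad\|F_0\|+\|F_2\|\le\varepsilon\mathcal N .$$

For $T\ge2$, equations (3.6) and (3.7) now yield
$$\begin{aligned}|y(T)|&\lesssim|v(T)|+|\Delta\lambda|+\varepsilon e^{\beta T}\mathcal N,\\ |\Delta\lambda|&\lesssim e^{-s_0T}|y(T)|+\varepsilon\mathcal N,\\ \|v\|&\lesssim e^{-\beta T}|y(T)|+|\Delta\lambda|+\varepsilon\mathcal N .\end{aligned}$$
For $T$ larger than a fixed $T_0$, these combine to give
$$\mathcal N\lesssim e^{-\beta T}|v(T)|\lesssim R_0\,e^{-\beta T}. \tag{7.3}$$

By (7.2), $|\psi-1|+|\dot\psi|\lesssim R_0$ on $[0,T]$. For $T\le T_0$ the same bound follows directly from $|v|\lesssim R_0$. For small $R_0$ it improves our working assumption, so the second solution continues for all $T$.

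Letting $T\to\infty$ in (7.3) gives $\Delta\lambda=0$. Thus *only one value of $\lambda$ keeps the curvature below $R_0$.* This proves (a) and completes the proof of the theorem.

## 8. Summary and Conclusions

For the data considered, the semiclassical Einstein equation allows two outcomes. Either the curvature reaches a fixed fraction of the Planck value, however small it was at first, or particle creation dies out and the universe approaches one of the two geometries of [1, 2]. The Lenz law therefore holds for every solution that stays at weak curvature. It is false without that qualification, because staying at weak curvature imposes exactly one condition.

Compared with [2], the form of the modes is now derived, the backreaction is included in full, and the mass is finite. The coefficient in the matter-dominated law is fixed by the final particle number, which includes the created particles.

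The result has the following limits.

- It covers only spatially flat universes with zero cosmological constant and $\xi\ne1/6$.
- It does not cover large initial curvature, or a massive field that starts with $H\gtrsim m$.
- Besides the limits of $tH$, we obtain $R=0$ in a mean-square sense and the dust equation in a time-averaged sense. We do not claim pointwise convergence of $R/H^2$.

## Appendix A. Comparison of Two Histories, and Local Solutions

Consider two histories that agree for $\eta\le0$. Put $B=-\mathcal K_{\Delta U}(1/2k)$. From (3.1),
$$\Delta A-B=-\mathcal K_{\Delta U}(A_1-1/2k)-\mathcal K_{U_2}\Delta A .$$
Let $\alpha(\eta)>0$ be nondecreasing, let $dt=\alpha\,d\eta$, and define
$$M[X]=\frac1\alpha\int_k\frac1{k+\alpha}\Big(|X|+\frac{|X'|}{k+\alpha}\Big). \tag{A.1}$$

In (2.5), replace $1/2a\omega$ by $1/2k-m^2a^2\,1_{k>a\mu/2}/4k^3$. This changes $Q$ by a constant multiple of $m^2a^2$. Using (3.3), we then obtain
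$$\Delta Q=\frac{L_\eta\Delta U-\Delta(U\log\mu a)}{8\pi^2}+c_mm^2\Delta(a^2)+J,\qquad J=\int_k(\Delta A-B), \tag{A.2}$$
where $c_m=O(1+|\log m|)$.

We have $|\sin ku|/k\lesssim(1+t-\bar t)/(k+\alpha(\bar\eta))$. Insert this in (3.1) and in its derivative, and use Plancherel's theorem for $B$. This gives
$$\begin{aligned}\frac{|J|}{\alpha^2}+M[\Delta A-B]&\lesssim\int_0^t(1+t-\bar t)^2\Big(\frac{|\Delta U|}{\alpha^2}M[A_1-1/2k]+\frac{|U_2|}{\alpha^2}M[\Delta A]\Big)d\bar t,\\ M[B]&\lesssim\|\Delta U/\alpha^2\|_{L^2(0,t)} .\end{aligned} \tag{A.3}$$

For local existence we invert $L_\eta$, as in [6]. Take $\alpha=1$, and take $a=1+h\eta$ for all times as the first history. Then $A_1-1/2k$ and all its time derivatives are $O(k^{-3})$ at large $k$, and have locally bounded $M$ norm.

Given a continuous $V$, determine $a$ from $a''=Va/6\zeta$. Determine $Q$ from (2.7), regarded as a linear ordinary differential equation. Then (A.2) takes the form $L_\eta V=\mathcal F[V]$.

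By (A.3), the Neumann series for $\Delta A$ converges on every finite interval. So $\mathcal F$ is a causal analytic map of continuous functions. It is bounded and Lipschitz on sets where $V$ and $1/a$ are bounded.

The inverse of $L_\eta$ is convolution with the locally integrable function $\int_0^\infty\eta^{x-1}dx/\Gamma(x)$. Hence $V=L_\eta^{-1}\mathcal F[V]$ is solved by contraction on successive short intervals. The solution is unique, depends continuously on the data, and continues as long as $V$ and $1/a$ stay bounded.

The linearization of this equation is invertible, by the same stepping argument. For smoothness we use the parameter method of [17]. Translate the first history, the state and the source in time by $\epsilon$. The equation depends smoothly on $(\epsilon,\lambda)$, and its solution is $V(\eta-\epsilon)$. By the implicit function theorem, $V$ is smooth in $(\eta,\lambda)$. Since the metric is smooth, the state remains Hadamard.

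## Appendix B. The Massive Response Kernel

Assume (5.2). Put $u=t-\bar t>0$, $\ell=\bar t+1/h$ and $k=a(\bar t)p$. For $0\le i,j\le2$, define
$$I_{ij}(t,\bar t)=\int_0^\infty\frac{p^2\,e^{i\Theta(t,\bar t)}\,e^{-\epsilon k/a(t)}}{\omega(t)^{1+2i}\,\omega(\bar t)^{1+2j}}\,dp . \tag{B.1}$$
Let $I^0_{ij}(u)$ be the same integral with $a$ constant and $\sigma=0$. All bounds below are uniform in the regulator $\epsilon>0$.

Rotate the contour to $p=e^{i\pi/4}x$. The rotation is allowed because ${\rm Re}\,\omega^2\ge m^2$ and ${\rm Im}\,\omega\ge0$ in the sector swept out.

Put $d(x)=\min(x,x^2)$. During a time $\ell$ after $\bar t$, the scale factor changes by a bounded factor, so ${\rm Im}\,\omega\gtrsim d(x)$ during that time. Also $\int|\sigma/\omega|\lesssim\min(u,\ell)/\ell^2$. Hence
$$|e^{i\Theta}|\lesssim e^{-c\min(u,\ell)\,d(x)} .$$
This gives $|I_{ij}|\lesssim\ell^{-3/2}$ for $u\ge\ell$.

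For $u\le\ell$, the frequency changes by $O(d(x)u/\ell)$. The integrands of $I_{ij}$ and $I^0_{ij}$ therefore differ by at most $C(u/\ell)(1+ud)e^{-cud}$. Integrating over $x$,
$$|I_{ij}-I^0_{ij}|\lesssim\ell^{-1}\min(1,u^{-1/2}).$$

For the flat kernel with $u\le1$, we have on the rotated contour
$$\frac{p^2e^{2i\omega u}}{\omega^2}-e^{2ipu}=O\big((1+x)^{-2}+u\,e^{-cux}\big).$$
For $u\ge1$ we use the exponential bound above. Together these give
$$I^0_{ij}=\frac{\delta_{i0}\delta_{j0}}{\epsilon-2iu}+O(1)\quad(u\le1),\qquad I^0_{ij}=O(u^{-3/2})\quad(u\ge1). \tag{B.2}$$

Integrating the bounds over $\bar t$, we obtain for $0\le t_1\le t$
$$\int_{t_1}^t|I_{ij}-I^0_{ij}|\,d\bar t\lesssim(t_1+1/h)^{-1/2}. \tag{B.3}$$
The real part of $1/(\epsilon-2iu)$ has bounded integral. Therefore also
$$\int_0^t|{\rm Re}\,I_{ij}|\,d\bar t\lesssim1. \tag{B.4}$$
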